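\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{titlesec}
\titleformat{\section}[block]{\bfseries\filcenter}%
{{\upshape\S\,\thesection\enspace}}{.5em}{}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}

\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\pfend}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\gpd}{\rightrightarrows}
\newcommand{\ld}{\mathfrak{L}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
\newcommand{\ddt}{\tfrac{d}{dt}\big|_{0}\,}
\newcommand{\pair}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\stars}{\medskip
\centerline{\textbf{\small *\qquad *\qquad *\qquad *\qquad *}}\smallskip}

\begin{document}

\title{\bf Cotangent doubles of Lie bialgebroids\\
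and other double Lie algebroids: direct proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mackenzie proved that Lie algebroid structures on dual vector bundles $A$
and $A^*$ form a Lie bialgebroid exactly when they make $T^*A$ a double Lie
algebroid. We obtain both implications from one identity: the failure of the
bialgebroid equation for the two duals of $T^*A$ is the tangent lift of its
failure for $(A,A^*)$. The proof starts from the original definition. It
uses no triple vector bundles, no supermanifolds, and no alternative
characterization of Lie bialgebroids or of double Lie algebroids.

We also give direct proofs of the two companion theorems, on matched pairs
and on double Lie groupoids.
\end{abstract}

\section*{INTRODUCTION}

A double vector bundle has two duals, and these are in turn dual to one
another. Mackenzie \cite{M} used this fact to say when two Lie algebroid
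structures on a double vector bundle are compatible: the structures which
they induce on the two duals should form a Lie bialgebroid. The resulting
object is a double Lie algebroid.

The theorem which links the two kinds of double in the title of \cite{M} is
its Theorem~4.1. This states that $(A,A^*)$ is a Lie bialgebroid if and only
if $T^*A$ is a double Lie algebroid. Our main purpose is to give a simple
proof, which occupies \S\ref{s:cot}.

The duals of $T^*A$ are $TA$ and $TA^*$, regarded as bundles over $TM$.
Each function or section $u$ has a complete lift $u^{(0)}$ and a vertical
lift $u^{(1)}$, and when lifts are bracketed or paired their superscripts
add. The defect $\Delta$ of the bialgebroid equation is built from brackets
and pairings alone, so
\[
\Delta(u^{(i)},v^{(j)})=\Delta(u,v)^{(i+j)}.
\]
The lifts generate, and the vertical lift is injective. One defect therefore
vanishes exactly when the other does, and this is the theorem.

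Two further classes of double Lie algebroids are established in \cite{M},
and we treat these too. In \S\ref{s:mp} the three matched pair equations are
read off as the three components of $\Delta$. In \S\ref{s:gpd} we prove that
a double Lie groupoid differentiates to a double Lie algebroid. Neither
section is needed for \S\ref{s:cot}. Definitions are taken from \cite{M},
but none of its results is used.

\stars

The reduction to $(TA,TA^*)$ is already in \cite{M}. The argument there
continues with the morphism criterion of Mackenzie and Xu \cite{MX94}, and
with identities for the Tulczyjew map and the canonical involutions on third
order tangent bundles. The converse has a separate proof, which rests on a
theorem about anchors obtained from triple vector bundles. The shortest
later route known to us is Voronov's \cite{V}. It combines his
characterization of double Lie algebroids by commuting homological vector
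fields with Roytenberg's characterization of Lie bialgebroids by commuting
Hamiltonians \cite{R}. The last step is then brief, the work having been
done in those two theorems. Gracia-Saz, Jotz Lean, Mackenzie and Mehta
\cite{GJMM} and Meinrenken and Pike \cite{MP} give classical counterparts of
Voronov's theorem. The proof below needs no result of this kind.

The calculus of lifts is not new. The indexing is adapted from Morimoto
\cite{Mo}, and the formulas for Lie algebroids go back to Mackenzie and Xu
\cite{MX94} and to Grabowski and Urba\'nski \cite{GU}. Boumaiza and Zaalani
\cite{BZ} lift Courant algebroids, including the double of a Lie
bialgebroid, to the tangent bundle; see also \cite[\S3.4]{LB}. What we
observe is that a small part of this calculus, which we prove, gives the
whole of Mackenzie's theorem once it is applied to the defect.

In \S\ref{s:gpd} we pass through a Poisson groupoid, as do
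\cite{M99,M} and Bursztyn, Cabrera and del Hoyo \cite{BCH}. The saving there
lies in identifying its Lie bialgebroid with the pair of duals: one
structure is recognized from lifts and the other from a single annihilator.

\section{LIE BIALGEBROIDS AND DOUBLE LIE ALGEBROIDS}
\label{s:def}

Let $E\to N$ be a Lie algebroid. Functions have degree $0$ and sections
degree $1$. We write $[X,f]=-[f,X]$ for the derivative of $f$ along the
anchor of $X$, and put $[f,g]=0$. An element $u$ of degree $0$ or $1$ gives
a function $\ell_u$ on $E^*$, a pullback or a linear function respectively.
The equation
\begin{equation}\label{e:lp}
\{\ell_u,\ell_v\}=\ell_{[u,v]}
\end{equation}
sets up the usual bijection between Lie algebroid structures on $E$ and
linear Poisson structures on $E^*$. The cotangent Lie algebroid of a Poisson
manifold is given by $[dF,dG]=d\{F,G\}$ and $[dF,G]=\{F,G\}$.

Suppose that $E^*$ is a Lie algebroid too. Then $\Ga\Lambda E$ carries the
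differential $d_*$ of $E^*$ and the Schouten bracket of $E$. For
$X,Y\in\Ga E$, $\varphi,\psi\in\Ga E^*$ and $w\in\Ga\Lambda^2E$, the
defining formulas are
\begin{equation}\label{e:calc}
\begin{aligned}
d_*f(\varphi)&=[\varphi,f], &
d_*X(\varphi,\psi)&=[\varphi,X(\psi)]-[\psi,X(\varphi)]-X([\varphi,\psi]),\\
df(X)&=[X,f], &
(\ld_X\varphi)(Y)&=[X,\varphi(Y)]-\varphi([X,Y]),\\
[f,w](\varphi)&=-w(df,\varphi), &
[X,w](\varphi,\psi)&=[X,w(\varphi,\psi)]-w(\ld_X\varphi,\psi)
-w(\varphi,\ld_X\psi).
\end{aligned}
\end{equation}
The \emph{defect} of $(E,E^*)$ is
\[
\Delta(u,v)=d_*[u,v]-[d_*u,v]-(-1)^{\deg u-1}[u,d_*v],
\qquad u,v\in\Ga\Lambda E,
\]
and $(E,E^*)$ is a \emph{Lie bialgebroid} if $\Delta=0$ \cite{MX94,KS}.

Two remarks will be used repeatedly. First, replacing either Lie algebroid
by its opposite (negating bracket and anchor) merely negates $\Delta$.
Secondly, $\Delta$ is graded skew-symmetric, and $\Delta(u,\cdot)$ is a
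derivation of the wedge product, being the graded commutator of $d_*$ and
$[u,\cdot]$ minus $[d_*u,\cdot]$. Hence \emph{$\Delta$ vanishes as soon as
it vanishes on pairs drawn from local coordinates on $N$ and a local frame
of $E$.}

Now let $(D;A,B;M)$ be a double vector bundle with core $C$; see
\cite[Chap.~9]{GT}. It has local coordinates $(x,a,b,c)$ in which the
projections to $A$ and $B$ are $(x,a)$ and $(x,b)$, with linear fibre
coordinates $(b,c)$ and $(a,c)$ respectively. We call such coordinates
\emph{adapted}, and suppress indices. Write $D^{*A}$ and $D^{*B}$ for the
duals over $A$ and $B$. Their elements have the form
\[
\Phi=(x,a,\beta,\kappa),\quad \langle\Phi,d\rangle=\beta b+\kappa c;
\qquad
\Psi=(x,b,\alpha,\kappa),\quad \langle\Psi,d\rangle=\alpha a+\kappa c .
\]
Both duals are vector bundles over $C^*$, with projection $(x,\kappa)$ and
the remaining coordinates linear. They are in duality over $C^*$ by
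\cite{M99,KU}
\begin{equation}\label{e:pair}
\pair{\Phi}{\Psi}=\langle\Phi,d\rangle-\langle\Psi,d\rangle
=\beta b-\alpha a,
\end{equation}
where $d$ is any element on which both $\Phi$ and $\Psi$ are defined.

Lie algebroid structures on $D\to A$ and $B\to M$ form an
\emph{$\mathcal{LA}$-vector bundle} if the projection, zero section,
addition and scalar multiplications of $D\to B$ are Lie algebroid morphisms.
The Poisson structure on $D^{*A}$ is then also linear over $C^*$; this will
be visible in each case that we treat. By (\ref{e:lp}) and (\ref{e:pair}) it
makes $D^{*B}\to C^*$ a Lie algebroid. The same holds with $A$ and $B$
exchanged.

\begin{df}[{\cite[\S3]{M}}]\label{d:dla}
Suppose that both pairs of parallel sides of $D$ are $\mathcal{LA}$-vector
bundles. Then $D$ is a \emph{double Lie algebroid} if $(D^{*A},D^{*B})$ is a
Lie bialgebroid over $C^*$.
\end{df}

A section of $D\to A$ is \emph{linear} over $Y\in\Ga B$ if it is a vector
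bundle morphism from $A\to M$ to $D\to B$ covering $Y$. A section $c$ of $C$
gives the \emph{core section} $\bar c(x,a)=(x,a,0,c(x))$. The following test
is one half of an equivalence due to Gracia-Saz and Mehta \cite{GM}.

\begin{lem}\label{l:lavb}
Let $D\to A$ and $B\to M$ be Lie algebroids. Suppose that $D\to A$ is
spanned by a family of linear sections $\xi$, over sections $Y$, and core
sections $\bar c$, such that:
\begin{itemize}
\item the anchor of $\xi$ is a linear vector field over the anchor of $Y$,
and the anchor of $\bar c$ is the vertical lift of a section of $A$;
\item $[\xi,\xi']$ is linear over $[Y,Y']$, $[\xi,\bar c]$ is a core
section, and $[\bar c,\bar c']=0$.
\end{itemize}
Then these structures form an $\mathcal{LA}$-vector bundle.
\end{lem}

\pf
By the Leibniz rule, a bundle map is a morphism if it relates a spanning
family of sections to sections of the target, compatibly with anchors and
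brackets. The projection relates $\xi,\bar c$ to $Y,0$. The zero section
relates $Y$ to $\xi$. Multiplication by $t$ relates $\xi,\bar c$ to
$\xi,t\bar c$. The sections $(\xi,\xi)$, $(\bar c,0)$, $(0,\bar c)$ span
$D\times_BD$, which is thus a subalgebroid of $D\times D$, and addition
relates them to $\xi,\bar c,\bar c$. In each case the first hypothesis gives
compatibility with anchors and the second with brackets.
\pfend

\section{THE COTANGENT DOUBLE}
\label{s:cot}

Let $A\to M$ and $A^*\to M$ be Lie algebroids, with no compatibility
assumed. Each is then a Poisson manifold, so $T^*A\to A$ and
$T^*A^*\to A^*$ are Lie algebroids. Take dual bundle coordinates $(x,a)$ and
$(x,\varphi)$. The canonical isomorphism of double vector bundles
$R\colon T^*A^*\to T^*A$ of \cite{MX94} is
\[
\bigl(-p\,dx+a\,d\varphi\ \text{ at }(x,\varphi)\bigr)\ \longmapsto\
\bigl(p\,dx+\varphi\,da\ \text{ at }(x,a)\bigr).
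\]
We use it to make $T^*A\to A^*$ a Lie algebroid. The coordinates
$(x,a,\varphi,p)$ are adapted to $(T^*A;A,A^*;M)$, whose core is $T^*M$.

\begin{thm}[{Mackenzie \cite[\S4]{M}}]\label{t:cot}
With these structures, $T^*A$ is a double Lie algebroid if and only if
$(A,A^*)$ is a Lie bialgebroid.
\end{thm}

\pf
The bundle $T^*A\to A$ is spanned by the linear sections $d\ell_\varphi$,
over $\varphi\in\Ga A^*$, and the core sections $d\ell_f$, for
$f\in C^\infty(M)$. For $u,v$ of either type we have
$[d\ell_u,\ell_v]=\ell_{[u,v]}$ and $[d\ell_u,d\ell_v]=d\ell_{[u,v]}$, which
are the two hypotheses of Lemma~\ref{l:lavb}. The same applies to $T^*A^*$.
So both pairs of sides are always $\mathcal{LA}$-vector bundles, and only
the bialgebroid condition is at issue.

\medskip\noindent\emph{Lifts.}
For a function $F$ on a manifold $P$, a section $X$ of $A$, and an integer
$i\geq0$, define a function on $TP$ and a section of $TA\to TM$ by their
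values on the velocities of curves:
\[
F^{(i)}(\dot\gamma(0))=\ddt t^iF(\gamma(t)),\qquad
X^{(i)}(\dot x(0))=\ddt t^iX(x(t)).
\]
Thus $F^{(0)}=\ell_{dF}$, and $F^{(1)}$ is the pullback of $F$. In the fibre
coordinates $(a,\dot a)$ we have $X^{(0)}=(X,\dot X)$ and $X^{(1)}=(0,X)$.
All lifts with $i\geq2$ are zero. The lifts with $i=0,1$ of a coordinate
system or a frame again form a coordinate system or a frame.

The bundles $TA$ and $TA^*$ are dual over $TM$ under the \emph{tangent
pairing} $\ddt\langle\varphi(t),a(t)\rangle=\dot\varphi a+\varphi\dot a$.
Regard $w\in\Ga\Lambda^kA$ as a function on the $k$-fold fibre product of
$A^*$. Its lift $w^{(i)}$ is an alternating multilinear function on the
$k$-fold fibre product of $TA^*\to TM$, that is, a section of
$\Lambda^kTA$. For $k=1$ this agrees with the previous definition, so that
$\ell_{u^{(i)}}=(\ell_u)^{(i)}$ in degrees $0$ and $1$. The map
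$w\mapsto w^{(1)}$ is injective, being a pullback. Taking the powers of $t$
outside the multilinear function $w$ gives
\begin{equation}\label{e:eval}
w^{(i)}\bigl(\varphi_1^{(j_1)},\dots,\varphi_k^{(j_k)}\bigr)
=w(\varphi_1,\dots,\varphi_k)^{(i+j_1+\dots+j_k)}.
\end{equation}

If $P$ is Poisson, equation (\ref{e:lp}) for the Lie algebroid $T^*P$ says
that the Poisson structure on $TP$ satisfies
\begin{equation}\label{e:tp}
\{F^{(i)},G^{(j)}\}=\{F,G\}^{(i+j)}.
\end{equation}
Take $P=A^*$, $F=\ell_u$ and $G=\ell_v$. We see that the Poisson structure
on $TA^*$ is linear over $TM$, and that the dual Lie algebroid $TA\to TM$,
the \emph{tangent prolongation} of $A$, satisfies
\begin{equation}\label{e:br}
[u^{(i)},v^{(j)}]=[u,v]^{(i+j)}\qquad(\deg u,\deg v\leq1).
\end{equation}
All of this holds equally with $A$ and $A^*$ exchanged.

\medskip\noindent\emph{The two duals.}
Let $d=(x,a,\varphi,p)\in T^*A$. The dual over $A$ is $TA$, and
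$\Phi=(x,a,\dot x,\dot a)$ acts on $d$ by $p\dot x+\varphi\dot a$. Identify
the dual over $A^*$ with $TA^*$ by letting
$\Psi=(x,\varphi,\dot x,\dot\varphi)$ act on $d$ by
\[
-\langle R^{-1}d,\Psi\rangle=p\dot x-a\dot\varphi .
\]
Both projections to $C^*=TM$ are then $(x,\dot x)$, and
$\pair{\Phi}{\Psi}=\varphi\dot a+\dot\varphi a$ is the tangent pairing. The
Poisson structure on the first dual is (\ref{e:tp}) for $P=A$. On the second
it is the negative of (\ref{e:tp}) for $P=A^*$, owing to the minus sign in
the identification. So the Lie algebroids in Definition~\ref{d:dla} are the
two tangent prolongations, one of them replaced by its opposite. Hence
$T^*A$ is a double Lie algebroid if and only if the defect $\Delta_T$ of
$(TA,TA^*)$ is zero.

\medskip\noindent\emph{The defect.}
By (\ref{e:eval}) and (\ref{e:br}), superscripts add under evaluations and
brackets. Each term on the right of a formula in (\ref{e:calc}) contains
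each argument once. So, for instance,
\[
d_*(X^{(i)})(\varphi^{(j)},\psi^{(k)})
=\bigl(d_*X(\varphi,\psi)\bigr)^{(i+j+k)}
=(d_*X)^{(i)}(\varphi^{(j)},\psi^{(k)}),
\]
and $d_*(X^{(i)})=(d_*X)^{(i)}$ because lifts span $TA^*$. In this way the
three lines of (\ref{e:calc}) give, in turn,
\begin{gather*}
d_*(u^{(i)})=(d_*u)^{(i)};\\
d(f^{(i)})=(df)^{(i)},\qquad
\ld_{X^{(i)}}\varphi^{(j)}=(\ld_X\varphi)^{(i+j)};\\
[u^{(i)},w^{(j)}]=[u,w]^{(i+j)},
\end{gather*}
for $\deg u\leq1$ and $\deg w=2$. Substituting these and (\ref{e:br}) in the
definition of the defect,
\begin{equation}\label{e:main}
\Delta_T(u^{(i)},v^{(j)})=\Delta(u,v)^{(i+j)}
\qquad(\deg u,\deg v\leq1),
\end{equation}
where $\Delta$ is the defect of $(A,A^*)$.

If $\Delta=0$, then $\Delta_T$ vanishes on lifted coordinates and frames, so
$\Delta_T=0$. If $\Delta_T=0$, then (\ref{e:main}) with $i=0$, $j=1$ gives
$\Delta(u,v)^{(1)}=0$, so $\Delta=0$.
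\pfend

Lie bialgebroids are often defined, as in \cite[\S3]{M}, by requiring only
that $\Delta(X,Y)=0$ for sections. In rank at least $2$ this is equivalent
to $\Delta=0$, because
\[
\Delta(X,fY)=f\Delta(X,Y)+\Delta(X,f)\wedge Y,\qquad
\Delta(f,gX)=g\Delta(f,X)+\Delta(f,g)X .
\]
In rank $1$ the condition on sections is empty, and the derivation form,
which is the one given in the Introduction of \cite{M}, must be understood.
Indeed, if $A$ and $A^*$ are both $T\R$, then $\Delta(f,g)=-2f'g'$, and
(\ref{e:main}) shows that $T^*A$ is not a double Lie algebroid.

\section{VACANT DOUBLES AND MATCHED PAIRS}
\label{s:mp}

In this section $A$ and $B$ are Lie algebroids on $M$, and $a$, $b$ denote
their anchors. Given representations $\rho$ of $A$ on the vector bundle $B$
and $\sigma$ of $B$ on the vector bundle $A$, put
\begin{align*}
P(X,Y)&=[b(Y),a(X)]-a(\sigma_YX)+b(\rho_XY),\\
Q_Y(X_1,X_2)&=\sigma_Y[X_1,X_2]-[\sigma_YX_1,X_2]-[X_1,\sigma_YX_2]
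+\sigma_{\rho_{X_1}Y}X_2-\sigma_{\rho_{X_2}Y}X_1,\\
Q'_X(Y_1,Y_2)&=\rho_X[Y_1,Y_2]-[\rho_XY_1,Y_2]-[Y_1,\rho_XY_2]
+\rho_{\sigma_{Y_1}X}Y_2-\rho_{\sigma_{Y_2}X}Y_1,
\end{align*}
for $X,X_i\in\Ga A$ and $Y,Y_i\in\Ga B$. The data form a \emph{matched pair}
\cite{Mok} if $P$, $Q$ and $Q'$ vanish. We write $\rho$ and $\sigma$ for the
dual representations also. A double vector bundle is \emph{vacant} if its
core is zero, so that $D=A\times_MB$.

\begin{thm}[{Mackenzie \cite[\S5]{M}}]\label{t:mp}
The structures on $D=A\times_MB$ for which both pairs of sides are
$\mathcal{LA}$-vector bundles are exactly the action Lie algebroids of pairs
of representations $\rho$, $\sigma$. They make $D$ a double Lie algebroid if
and only if $(A,B,\rho,\sigma)$ is a matched pair.
\end{thm}

\pf
The bundle $D\to A$ is spanned by the pullbacks $\hat Y$ of sections of $B$.
In an $\mathcal{LA}$-vector bundle the projection to $B$ is a morphism, so
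$[\hat Y_1,\hat Y_2]$ is the pullback of $[Y_1,Y_2]$ and the anchor of
$\hat Y$ covers $b(Y)$. The scalar multiplications are morphisms, so this
anchor is invariant under them, and is therefore a linear vector field. Thus
$D\to A$ is the action Lie algebroid of the representation defined by
$[\hat Y,\ell_\varphi]=\ell_{\sigma_Y\varphi}$, $\varphi\in\Ga A^*$.
Conversely, Lemma~\ref{l:lavb} applies to every such action Lie algebroid.
The same holds for $D\to B$ and $\rho$.

Here $C^*=M$ and $D^{*A}=A\oplus B^*=:E$. Identify $D^{*B}$ with
$E^*=A^*\oplus B$ by letting $(\varphi,Y)$ act on $(X,Y)$ as $-\varphi(X)$.
Then (\ref{e:pair}) is the standard pairing. By (\ref{e:lp}), the Lie
algebroid $E^*$ is the semi-direct product of $B$ with the representation
$A^*$, and $E$ is the opposite of the semi-direct product of $A$ with $B^*$.
We may drop the word `opposite'.

The Schouten bracket now vanishes on $\Ga\Lambda B^*$, and $d_*$ acts there
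as the differential of $B$. So $\Delta$ vanishes on pairs from
$\Ga\Lambda B^*$. For $X\in\Ga A$ we have $d_*X\in\Ga(B^*\otimes A)$, with
$\iota_Yd_*X=\sigma_YX$. Three components of $\Delta$ remain.

First, $\Delta(X,f)$ is a section of $B^*$, and
\[
\Delta(X,f)(Y)=b(Y)a(X)f-a(\sigma_YX)f-\bigl(a(X)b(Y)f-b(\rho_XY)f\bigr)
=P(X,Y)f .
\]
Next, $\Delta(X_1,X_2)=d_*[X_1,X_2]+[X_2,d_*X_1]-[X_1,d_*X_2]$ is a section
of $B^*\otimes A$. Since
$\iota_Y[X_1,d_*X_2]=[X_1,\sigma_YX_2]-\sigma_{\rho_{X_1}Y}X_2$, we get
\[
\iota_Y\Delta(X_1,X_2)=Q_Y(X_1,X_2).
\]
Lastly, for $\psi\in\Ga B^*$, $\Delta(X,\psi)$ is a section of
$\Lambda^2B^*$. Let $\Alt$ subtract from an expression the same expression
with $Y_1$ and $Y_2$ exchanged. Expanding by (\ref{e:calc}),
\begin{align*}
\bigl(d_*[X,\psi]-[X,d_*\psi]\bigr)(Y_1,Y_2)
&=\Alt\bigl\{\bigl([b(Y_1),a(X)]+b(\rho_XY_1)\bigr)\psi(Y_2)\bigr\}\\
&\qquad+\psi\bigl(\rho_X[Y_1,Y_2]-[\rho_XY_1,Y_2]-[Y_1,\rho_XY_2]\bigr),\\
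[d_*X,\psi](Y_1,Y_2)
&=\Alt\bigl\{a(\sigma_{Y_1}X)\psi(Y_2)
-\psi(\rho_{\sigma_{Y_1}X}Y_2)\bigr\}.
\end{align*}
The difference is
\[
\Delta(X,\psi)(Y_1,Y_2)=\Alt\{P(X,Y_1)\psi(Y_2)\}+\psi(Q'_X(Y_1,Y_2)).
\]
Hence $\Delta=0$ if and only if $P$, $Q$ and $Q'$ all vanish.
\pfend

\section{DIFFERENTIATION OF DOUBLE LIE GROUPOIDS}
\label{s:gpd}

Source and target maps are written $\src$ and $\tgt$. The Lie algebroid of a
Lie groupoid is $\ker T\src$ along the units, with the bracket of
right-invariant vector fields.

Let $(S;H,V;M)$ be a double Lie groupoid. Thus $S$ is a Lie groupoid over
each of the Lie groupoids $H\gpd M$ and $V\gpd M$, the structure maps of
either structure are morphisms for the other, and the two sources combine to
a surjective submersion $S\to H\times_MV$. Put $A=AH$ and $B=AV$.

We recall the construction of \cite{M92,M00}. The Lie algebroid $\Om\to H$
of $S\gpd H$ is also a Lie groupoid $\Om\gpd B$. Its structure maps are Lie
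algebroid morphisms and its source is fibrewise surjective. Let $D\to B$ be
the Lie algebroid of $\Om\gpd B$. It is also a vector subbundle $D\to A$ of
$T\Om\to TH$, and so a double vector bundle. Differentiating in the other
order gives a Lie groupoid $\Om'\gpd A$ and then a Lie algebroid $D'\to A$.
The canonical involution of $T^2S$ identifies $D'$ with $D$ as a double
vector bundle, and this makes $D\to A$ a Lie algebroid.

We use two standard facts about Lie groupoids.
\begin{enumerate}
\item[(i)] The canonical involution identifies the Lie algebroid of
$TS\gpd TH$ with the tangent prolongation $T\Om\to TH$ \cite[\S7]{MX94}.
Since $\Om'$ is a subgroupoid of $TS$, it follows that $D\to A$ is a Lie
subalgebroid of $T\Om\to TH$.
\item[(ii)] The dual bundle $G=\Om^*$ is a Lie groupoid
\cite{Pr}, \cite[\S11.2]{GT}. Its units form the annihilator $N$ of $B$ in
$\Om^*|_M$. We have $g_1g_2=g_3$ exactly when $(g_1,g_2,-g_3)$ lies in the
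annihilator of the graph of multiplication of $\Om$. In particular the
pairing $G\times_H\Om\to\R$ is a groupoid morphism.
\end{enumerate}
We also use the observation \cite{X} that \emph{the annihilator of a Lie
subalgebroid is coisotropic}. Indeed, it is cut out by the $\ell_u$ for
which $u$ is a function vanishing on the base of the subalgebroid or a
section restricting to a section of it, and these $u$ are closed under the
bracket.

\begin{thm}[{Mackenzie \cite[\S6]{M}}]\label{t:gpd}
$(D;A,B;M)$ is a double Lie algebroid.
\end{thm}

\pf
The operations of $D\to A$ and of $D'\to B$ arise by differentiating
groupoid morphisms, namely the vector bundle operations of $\Om$ and $\Om'$.
So both pairs of sides are $\mathcal{LA}$-vector bundles.

Let $\pi$ be the Poisson bivector on $G$ dual to $\Om\to H$. The units of
$\Om$ and its graph of multiplication are Lie subalgebroids, and fibrewise
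negation reverses $\pi$. By (ii), $N$ is therefore coisotropic, and
$\mathcal{M}=\{(g,h,gh)\}\subset G^3$ is coisotropic for $(\pi,\pi,-\pi)$.
Let $E\to N$ be the Lie algebroid of $G$. Its dual $E^*$ is the conormal
bundle of $N$, which is a Lie subalgebroid of $T^*G$.

The next lemma is due to Mackenzie and Xu \cite{MX94}. We include a proof,
following the method of \cite{X,MX00,ILX}.

\begin{lem}\label{l:pg}
$(E,E^*)$ is a Lie bialgebroid.
\end{lem}

\pf
Let $u^r$ be the right-invariant extension of $u\in\Ga\Lambda E$, with
$f^r=f\circ\tgt$. This extension is injective and preserves wedge products
and Schouten brackets. By the Jacobi identity it suffices to prove that
$[\pi,u^r]=(d_*u)^r$. Both sides are derivations in $u$, so we may take
$u=f$ or $u=X$.

A vector field $Z$ is right-invariant exactly when $(Z,0,Z)$ is tangent to
$\mathcal M$. The function $f^r(g_1)-f^r(g_3)$ vanishes on $\mathcal M$, so
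its Hamiltonian field is tangent to $\mathcal M$. This says that $[\pi,f^r]$
is right-invariant.

Put $W=[\pi,X^r]$. Since $(X^r,0,X^r)$ is tangent to $\mathcal M$, the
bivector $(W,W,-W)$ with its middle entry replaced by $0$, which is minus
the Lie derivative of $(\pi,\pi,-\pi)$ along this field, vanishes on the
conormal bundle of $\mathcal M$. That is,
\[
W_g(\xi,\xi')=W_{gh}(\zeta,\zeta')
\]
for conormal covectors $(\xi,\eta,-\zeta)$ and $(\xi',\eta',-\zeta')$. Given
$\xi$ and $\zeta$, a suitable $\eta$ exists exactly when
$\xi=\zeta\circ TR_h$ on $\ker T_g\src$, where $R_h$ is right translation.
Taking $\zeta=0$ and $\xi'$ arbitrary shows that $W$ is tangent to the
source fibres. The general case then shows that $W$ is right-invariant.

It remains to compare values along $N$. For $F,F'$ vanishing on $N$ we have
there, by (\ref{e:calc}),
\begin{align*}
[\pi,f^r](dF)&=\{F,f^r\}=d_*f(dF),\\
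[\pi,X^r](dF,dF')&=\{F,X^rF'\}-\{F',X^rF\}-X^r\{F,F'\}=d_*X(dF,dF').
\end{align*}
\pfend

We return to the theorem, and show that $(D^{*A},D^{*B})$ is $(E,E^*)$ with
$E$ replaced by its opposite.

\medskip\noindent\emph{The vector bundles.}
Near a point of $M$ take coordinates $(x,y)$ on $H$ with $M=\{y=0\}$. Take a
frame $(k)$ of $\ker\src\subset\Om$ and a frame $(Y)$ of $B$. Lift each $Y$
to a section $\eta$ of $\Om$ with $\src\circ\eta=Y\circ\src$. After
subtracting a section of $\ker\src$ we may assume that $\eta|_M=Y$. The
frame $(\eta,k)$ gives fibre coordinates $(b,c)$ on $\Om$ and
$(\beta,\kappa)=(\ell_\eta,\ell_k)$ on $G$, in which
\[
B=\{y=0,\ c=0\},\qquad N=\{y=0,\ \beta=0\}.
\]
The Lie algebroid of a groupoid is a complement to the tangent bundle of the
units. So $(x,\dot y,b,\dot c)$ are adapted coordinates on $D$, and
$(x,\dot y,\dot\beta,\kappa)$ are coordinates on $E$. The tangent pairing of
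$E\subset TG$ with $D\subset T\Om$ over $A$ is $\dot\beta b+\kappa\dot c$.
It therefore identifies $E\to N$ with $D^{*A}\to C^*$. By (\ref{e:pair}),
$E^*$ is then identified with $D^{*B}$.

\medskip\noindent\emph{The Lie algebroid $D^{*B}$.}
We must show that the Poisson structures on $E$ dual to $D\to A$ and to
$E^*\to N$ coincide. Our coordinates on $E$ are the restrictions of
\[
x^{(1)},\quad y^{(0)},\quad \beta^{(0)},\quad \kappa^{(1)} .
\]
We claim that, for either structure, the bracket of two of these is the
restriction to $E$ of their bracket (\ref{e:tp}) on $TG$. Recall from
\S\ref{s:cot} that the Poisson structure on $TG$ is dual both to $T^*G\to G$
and to $T\Om\to TH$.

As $y$ and $\beta$ vanish on $N$, the sections $dy$ and $d\beta$ of $T^*G$
restrict to sections of the subalgebroid $E^*$. The four functions are the
$\ell_u$ for $u=x,\,dy,\,d\beta,\,\kappa$. Brackets in a subalgebroid are
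computed by restriction, so (\ref{e:lp}) gives the claim for $E^*$.

By the choice of $\eta$ and $k$, the sections $\eta^{(0)}$ and $k^{(1)}$ of
$T\Om$ take $A$ to vectors which are based at units and are killed by
$T\src$. So they restrict to sections of $D\to A$, a subalgebroid by (i).
The four functions are the $\ell_u$ for
$u=x^{(1)},\,y^{(0)},\,\eta^{(0)},\,k^{(1)}$, and the claim for $D\to A$
follows in the same way.

\medskip\noindent\emph{The Lie algebroid $D^{*A}$.}
The graph of the pairing in (ii) is a Lie subgroupoid of
$G\times\Om\times\R$. Its Lie algebroid is the subalgebroid
\[
L=\{(\Phi,d,\langle\Phi,d\rangle):(\Phi,d)\in E\times_AD\}
\subset E\times D\times\R
\]
with base $N\times_MB$. So the annihilator of $L$ is coisotropic in
$E^*\times D^{*B}\times\R$. The last coordinate is a Casimir, and the
annihilator, being invariant under scalars, is transverse to its level $-1$.
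The slice at this level is therefore coisotropic in $E^*\times D^{*B}$. It
consists of the $(\Theta,\Psi)$ over $N\times_MB$ such that
\[
\Theta(\Phi)=\langle\Phi,d\rangle-\langle\Psi,d\rangle
\]
for all $(\Phi,d)$ in the corresponding fibre of $E\times_AD$. The right
side is independent of the core coordinate of $d$ just when $\Phi$ and
$\Psi$ lie over the same point of $C^*$, and it is then $\pair{\Phi}{\Psi}$.
So the slice is the graph of our identification $D^{*B}\to E^*$, which is
consequently anti-Poisson. In other words, the Lie algebroid structure which
Definition~\ref{d:dla} puts on $D^{*A}$ is the opposite of that of $E$.

Lemma~\ref{l:pg} now completes the proof of Theorem~\ref{t:gpd}.
\pfend

\end{document}
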